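\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{On $\mu$-Zariski pairs and the first homology of links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oka proved that two weak Zariski pairs of nodal quartics give, after the addition of a monomial $z^{4+m}$, pairs of surface singularities with equal zeta functions which lie in different connected components of the $\mu$-constant stratum. We give a short proof of this theorem. By an elementary argument of L\^e and Ramanujam, the integral homology of the link is locally constant on the stratum. The rank of $H_1$ separates the first pair, and the order of its torsion separates the second. The same proof applies to nodal curves of any degree (Theorem \ref{main}).
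\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $f$ and $f'$ be polynomials in $x,y,z$ which vanish at the origin and have an isolated critical point there. Following Oka \cite{Oka}, we call $\{f,f'\}$ a {\em $\mu$-Zariski pair} if their Milnor numbers and their monodromy zeta functions agree, while no connected component of the $\mu$-constant stratum contains both of them. The main theorem of \cite{Oka} (Theorem 14 there) gives two such pairs for each $m\ge1$. Their members have the form $q(x,y,z)+z^{4+m}$, where $q=0$ is a quartic with three or four nodes.

Oka's proof uses the constancy of the zeta function along a hypothetical $\mu$-constant path. A case by case study of the possible tangent cones, by toric modifications, excludes members of multiplicity $2$, of multiplicity $3$, and of multiplicity $4$ with non-reduced tangent cone. The tangent cones are then shown to form an equisingular family of quartics, which is impossible. The first two cases can now be removed by the equimultiplicity theorem of Fern\'andez de Bobadilla and Pe\l ka \cite{FP}, which rests on Floer homology. Moreover, the preprint \cite{OpenAI} announces the topological triviality of $\mu$-constant families in $\mathbb C^3$. Together with Oka's separate study of the links, this would also give the theorem.

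The aim of this note is a proof which uses neither of these general theorems and never looks at the tangent cones along a path. We show that {\em the group $H_1(K_f;\mathbb Z)$, where $K_f$ is the link, already separates the components in question}. There are two steps. The group is locally constant on the stratum (Lemma \ref{constant}), and its rank and the order of its torsion can be computed for the given polynomials (Lemma \ref{homology}).

Both tools have earlier sources. Lemma \ref{constant} is the homological step of L\^e and Ramanujam \cite{LR}, which precedes their use of the $h$-cobordism theorem and is valid for surfaces; see also \cite[\S2.1]{Aldasoro}. The determinant in Lemma \ref{homology} is the nodal case of a computation of Artal Bartolo, Cogolludo-Agust\'in and Mart\'in-Morales \cite[\S4]{ACM}, whose method we follow; for $m=1$ the intersection numbers go back to Luengo \cite{Luengo}. The Betti numbers of the four links appear in \cite{Oka}, where they are not applied to the stratum, and they do not separate the second pair. Our contribution is the observation that these two tools suffice once the torsion is taken into account. We prove both lemmas in full. As a by-product, we answer Oka's question on his sextic examples (\S\ref{appendix}).

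\section{Preliminary}
Homology is taken with integer coefficients. In this section $f$ is holomorphic on a neighborhood $\mathcal U$ of the origin of $\mathbb C^3$, $f(0)=0$, and the origin is an isolated critical point with Milnor number $\mu(f)$. We put $V=f^{-1}(0)$.

\subsection{Milnor tubes}
For a closed ball $B$ centered at the origin and $\eta>0$, put
\[
T(f,B,\eta)=\{p\in B\mid |f(p)|\le\eta\}.
\]
If $B$ is small enough and $\eta$ is small enough with respect to $B$, we call $(B,\eta)$ {\em Milnor data} for $f$. The {\em link} is $K_f=V\cap\partial B$. We use the following basic facts (\cite[\S\S2, 5, 7 and Appendix B]{Milnor}, \cite[Chapter 2]{Looijenga}).
\begin{enumerate}
\item[(M1)] For Milnor data $(B,\eta)$, the origin is the only critical point of $f$ in $B$, the map $f|_{\partial B}:\partial B\to\mathbb C$ is a submersion wherever $|f|\le\eta$, and $T(f,B,\eta)$ is contractible.
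\item[(M2)] If $g$ is holomorphic near $B$ and has no critical point on $\partial B$, then it has finitely many critical points in $B$. Their Milnor numbers are positive, and their sum is the degree of $\nabla g/\|\nabla g\|:\partial B\to S^5$, where $\nabla g=(g_x,g_y,g_z)$.
\end{enumerate}

\subsection{A'Campo formula}
Take an embedded resolution of $f$ which is an isomorphism outside the origin. Let $m_j$ be the multiplicity of the pull-back of $f$ along the exceptional component $E_j$, and let $E_j'$ be the set of points of $E_j$ which lie on no other component of the total transform. By \cite{ACampo}, the monodromy zeta function satisfies
\begin{equation}\label{AC}
\zeta_f(t)=\prod_j(1-t^{m_j})^{-\chi(E_j')},\qquad \deg\zeta_f=-1-\mu(f).
\end{equation}
We need this only to check that the two members of a pair have the same $\zeta$ and $\mu$.

\subsection{Homology of the link}
Let $M\to V\cap B$ be a resolution of the surface, let $D$ be its exceptional curve, and let $I$ be the intersection matrix of the irreducible components of $D$. These components may be singular. The next fact is classical (cf. \cite{Mumford}).

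\begin{Proposition}\label{plumbing}
If $\det I\ne0$, then $b_1(K_f)=b_1(D)$ and $|\Tors H_1(K_f)|=|\det I|$.
\end{Proposition}
\begin{proof}
The compact oriented $4$-manifold $M$ has boundary $K_f$ and retracts by deformation onto $D$. Since $D$ is a closed oriented surface with finitely many points identified, $H_1(D)$ is free and the components form a basis of $H_2(D)$. By duality, $H_2(M,K_f)$ is the dual of $H_2(D)$, and $H_1(M,K_f)\cong H^3(D)=0$. So the sequence of the pair $(M,K_f)$ gives an exact sequence $0\to\Coker I\to H_1(K_f)\to H_1(D)\to0$.
\end{proof}

\subsection{L\^e--Ramanujam argument for the homology of links}
Fix integers $N$ and $\mu$, where $N$ may be arbitrarily large. The {\em $\mu$-constant stratum} is the set of polynomials of degree at most $N$ which vanish at the origin and have Milnor number $\mu$ there, with the usual topology on the coefficients.

\begin{Lemma}[cf. \cite{LR}]\label{constant}
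Let $g$ be holomorphic on $\mathcal U$, with $g(0)=0$ and $\mu(g)=\mu(f)$. If $g$ is sufficiently close to $f$ in the topology of uniform convergence on compact sets, then $H_*(K_g)\cong H_*(K_f)$. In particular, the homology of the link is constant on each connected component of the $\mu$-constant stratum.
\end{Lemma}
\begin{proof}
Take Milnor data $(B,\eta)$ for $f$ and put $g_s=f+s(g-f)$, $0\le s\le1$. If $g$ is close to $f$, all the $g_s$ are $C^1$-close to $f$ on $B$. Then $g_s$ has no critical point on $\partial B$ or on $B\cap\{|g_s|=\eta\}$, and $g_s|_{\partial B}$ is a submersion wherever $|g_s|\le\eta$. By Ehresmann's theorem with parameter $s$,
\[
L:=g^{-1}(0)\cap\partial B\cong K_f,\qquad T(g,B,\eta)\cong T(f,B,\eta).
\]
By (M2), the Milnor numbers of the critical points of $g$ in $B$ add up to $\mu(f)=\mu(g)$. Hence the origin is the only one.

Choose Milnor data $(B',\eta')$ for $g$ with $B'\subset\Int B$ and $\eta'<\eta$, and put
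\[
T=T(g,B,\eta'),\qquad T'=T(g,B',\eta'),\qquad Z=g^{-1}(0)\cap(B\setminus\Int B').
\]
We apply Ehresmann's theorem twice more. First, $g|_B$ is a locally trivial fibration over the annulus $\eta'\le|t|\le\eta$. So $T$ is a deformation retract of $T(g,B,\eta)$, and it is contractible. Secondly, the restriction of $g$ to $B\setminus\Int B'$ is a trivial fibration over the disk $|t|\le\eta'$, with fiber $Z$. As $T'$ is also contractible, excision gives
\[
H_*(Z,K_g)\cong H_*(T,T')=0.
\]
Now $Z$ is a compact oriented $4$-manifold with boundary $K_g\sqcup L$, so Lefschetz duality gives $H_k(Z,L)\cong H^{4-k}(Z,K_g)=0$ for all $k$. Thus $H_*(K_g)\cong H_*(Z)\cong H_*(L)\cong H_*(K_f)$.
\end{proof}

\section{$\mu$-Zariski pairs}
\subsection{Isolation of a nodal curve}
Let $C=\{q(x,y,z)=0\}\subset\mathbb P^2$ be a reduced curve of degree $d\ge2$ whose only singularities are $\delta$ nodes. Let $C_1,\dots,C_r$ be its irreducible components and $d_1,\dots,d_r$ their degrees. Fix $m\ge1$. The {\em isolation} of $C$ is
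\[
f(x,y,z)=q(x,y,z)+z^{d+m}.
\]
We always assume that no node lies on the line $z=0$. This is necessary for $f$ to have an isolated critical point, since such a node would give a line of critical points. We make no other assumption on the coordinates.

Let $\hat\pi:X\to\mathbb C^3$ be the blowing up of the origin, $\hat E\cong\mathbb P^2$ its exceptional divisor and $\widetilde V$ the strict transform of $V=f^{-1}(0)$. The equation of $\widetilde V$ restricts on $\hat E$ to the equation of $C$. So at a smooth point of $C$, the surface $\widetilde V$ is smooth and transverse to $\hat E$. The nodes lie in the chart $(x,y,z)=(x_1w,y_1w,w)$, where $\hat\pi^*f=w^d(q(x_1,y_1,1)+w^m)$. By the Morse lemma, there are coordinates $(u,v,w)$ centered at each node in which
\begin{equation}\label{local}
\hat\pi^*f=w^d(w^m-uv),\qquad \hat E=\{w=0\}.
\end{equation}
In particular, $V$ is reduced and smooth in a punctured neighborhood of the origin, so the critical point of $f$ is isolated.

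The following statement is well known; see \cite{Siersma} for explicit formulas for $\zeta_f$.

\begin{Proposition}\label{zeta}
The zeta function and the $\mu^*$-sequence of $f$, in particular its Milnor number, depend only on $d$, $\delta$ and $m$.
\end{Proposition}
\begin{proof}
The divisor of $\hat\pi^*f$ has normal crossings except at the nodes. Fix an embedded resolution of the germ (\ref{local}) which is an isomorphism outside its origin, and use it at every node. Then (\ref{AC}) gives
\[
\zeta_f(t)=(1-t^d)^{\chi(C)-3}\,\zeta_0(t)^{\delta},
\]
where $\zeta_0$ depends only on $d$ and $m$. As $\chi(C)=3d-d^2+\delta$, this proves the assertion for $\zeta_f$, and hence for $\mu(f)$. A generic plane section of $V$ is an ordinary $d$-fold point, so $\mu^{(2)}=(d-1)^2$ and $\mu^{(1)}=d-1$.
\end{proof}

\subsection{Main theorem}
Oka's polynomials $f_1,\dots,f_4$ are the isolations of the following nodal quartics.
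\begin{enumerate}
\item[$Q_1$:] an irreducible quartic with three nodes.
\item[$Q_2$:] a smooth cubic and a transverse line (three nodes).
\item[$Q_3$:] a one-nodal cubic and a transverse line (four nodes).
\item[$Q_4$:] two transverse smooth conics (four nodes).
\end{enumerate}

\begin{Theorem}\label{main}
Let $C$ and $C'$ be nodal curves with the same degree and the same number of nodes, whose components have degrees $d_1,\dots,d_r$ and $d_1',\dots,d_{r'}'$. Assume that
\[
r\ne r'\qquad\text{or}\qquad d_1\cdots d_r\ne d_1'\cdots d_{r'}'.
\]
Then for every $m\ge1$, their isolations $f$ and $f'$ have the same zeta function and the same $\mu^*$-sequence, and they lie in different connected components of the $\mu$-constant stratum. In particular, $\{f_1,f_2\}$ and $\{f_3,f_4\}$ are $\mu$-Zariski pairs.
\end{Theorem}

\section{Proof of Theorem \ref{main}}
\subsection{Resolution of $V$}
By (\ref{local}), near a node of $C$ the surface $\widetilde V$ is the $A_{m-1}$ singularity $uv=w^m$, and the two branches of $C$ are the $u$-axis and the $v$-axis. Recall that its minimal resolution is covered by the charts
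\[
(a,b)\longmapsto(u,v,w)=(a^{k+1}b^{k},\ a^{m-k-1}b^{m-k},\ ab),\qquad 0\le k\le m-1.
\]
The divisor of $w$ is a reduced chain $S_0+S_1+\dots+S_m$, with $S_k=\{b=0\}$ and $S_{k+1}=\{a=0\}$ in the $k$-th chart. The ends $S_0$ and $S_m$ are the strict transforms of the two branches. The curves $S_1,\dots,S_{m-1}$ are smooth and rational with self-intersection $-2$, and we call them the {\em inner curves}. Their intersection matrix has determinant $\pm m$. (For $m=1$ there is no inner curve and nothing is modified.)

Doing this at every node, we get a resolution $M\to V\cap B$. Its exceptional curve $D$ consists of the strict transforms $P_1,\dots,P_r$ of $C_1,\dots,C_r$ and of $\delta(m-1)$ inner curves. The reduced divisor $D$ is the pull-back of $\hat E$. Since $\hat E$ has normal bundle $\mathcal O_{\mathbb P^2}(-1)$, we have
\begin{equation}\label{degree}
D\cdot P_i=-d_i.
\end{equation}

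\subsection{First homology of $K_f$}
\begin{Lemma}\label{homology}
The link of the isolation $f$ satisfies
\begin{align}
b_1(K_f)&=(d-1)(d-2)-\delta+r-1,\label{betti}\\
|\Tors H_1(K_f)|&=m^{\delta-r+1}(d+m)^{r-1}\,d_1\cdots d_r.\label{torsion}
\end{align}
\end{Lemma}
\begin{proof}
By Proposition \ref{plumbing}, it suffices to compute $b_1(D)$ and $|\det I|$. The curve $D$ is connected, with $b_2(D)=r+\delta(m-1)$ and $\chi(D)=\chi(C)+\delta(m-1)$. Hence $b_1(D)=1+r-\chi(C)$, which is the right side of (\ref{betti}).

To compute the determinant, we make the $P_i$ orthogonal to the inner curves. For each branch of $C_i$ at a node of $C$, number the chain over that node so that $S_0$ is this branch, and form the divisor
\[
\sum_{k=1}^{m-1}\Bigl(1-\frac km\Bigr)S_k.
\]
Let $P_i^*$ be the sum of $P_i$ and of all these divisors. The coefficients $1-k/m$, $0\le k\le m$, form an arithmetic progression from $1$ to $0$, so $P_i^*$ is orthogonal to every inner curve. The two branches at a node give each inner curve over it the total coefficient $1$, so $\sum_iP_i^*=D$. For $i\ne j$, each of the $d_id_j$ points of $C_i\cap C_j$ contributes $1/m$ to $P_i^*\cdot P_j$. With (\ref{degree}), we obtain
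\[
P_i^*\cdot P_j^*=P_i^*\cdot P_j=\frac{d_id_j}m\quad(i\ne j),\qquad
\sum_{j=1}^rP_i^*\cdot P_j^*=P_i\cdot D=-d_i.
\]
Let $J$ be the $r\times r$ matrix all of whose rows are $(d_1,\dots,d_r)$. These equalities say that
\[
(P_i^*\cdot P_j^*)_{i,j}=-\frac1m\,\diag(d_1,\dots,d_r)\,\bigl((d+m)\,\mathrm{Id}-J\bigr).
\]
As $J$ has rank one and trace $d$, the last factor has determinant $m(d+m)^{r-1}$. Replacing the $P_i$ by the $P_i^*$ is a unitriangular change of basis over $\mathbb Q$. It splits $I$ into the above block and $\delta$ blocks of determinant $\pm m$. Therefore
\[
|\det I|=m^{\delta}\cdot m^{-r}\,d_1\cdots d_r\cdot m(d+m)^{r-1},
\]
which is the right side of (\ref{torsion}).
\end{proof}

\subsection{End of the proof}
By Proposition \ref{zeta}, $f$ and $f'$ have the same zeta function and the same $\mu^*$-sequence. If $r\ne r'$, the groups $H_1(K_f)$ and $H_1(K_{f'})$ have different ranks by (\ref{betti}). If $r=r'$, the products of the degrees differ, so the torsion subgroups have different orders by (\ref{torsion}). In both cases Lemma \ref{constant} shows that $f$ and $f'$ lie in different connected components of the $\mu$-constant stratum. The following table shows that $\{f_1,f_2\}$ falls under the first case and $\{f_3,f_4\}$ under the second.

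\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lcccc}
\hline
link & $\delta$ & $(d_1,\dots,d_r)$ & $b_1$ & $|\Tors H_1|$\\
\hline\hline
$K_{f_1}$ & $3$ & $(4)$ & $3$ & $4m^3$\\
$K_{f_2}$ & $3$ & $(3,1)$ & $4$ & $3m^2(m+4)$\\
\hline
$K_{f_3}$ & $4$ & $(3,1)$ & $3$ & $3m^3(m+4)$\\
$K_{f_4}$ & $4$ & $(2,2)$ & $3$ & $4m^3(m+4)$\\
\hline
\end{tabular}
\end{center}

\noindent
This proves Theorem \ref{main}.\qed

\begin{Remark}{\rm
Lemma \ref{constant} is not restricted to polynomials. Thus $f$ and $f'$ cannot be joined by a continuous $\mu$-constant family of holomorphic functions either, in particular not by a piecewise analytic one. We also see, without plumbing calculus, that $K_{f_3}$ and $K_{f_4}$ are not homotopy equivalent. In the later paper \cite{EIO}, the name $\mu$-Zariski pair is reserved for pairs with homeomorphic links. The present method says nothing about such pairs.}
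\end{Remark}

\subsection{Appendix}\label{appendix}
The appendix of the arXiv version of \cite{Oka} gives two further examples and asks whether they form a $\mu$-Zariski pair and a $\mu$-Zariski triple. The first consists of two sextics with $9$ nodes, whose components have degrees $(6)$ and $(3,3)$. The second consists of three sextics with $10$ nodes, whose components have degrees $(6)$, $(3,3)$ and $(4,1,1)$. Within each example the numbers of components are distinct. So by Theorem \ref{main} the answer is affirmative for every $m\ge1$.

\end{document}
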